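\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hs}{\hat\sigma}

\begin{document}

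\title[Background selection on long recombining sequences]{Background selection on long recombining sequences:\\[2mm] Ancestral lines and a power law for the effective population size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Selection against deleterious mutations speeds up coalescence at linked neutral sites. According to the classical theory, it multiplies the effective size of a large recombining population by a constant. We prove that, below an explicit critical recombination rate, it changes the order of magnitude instead. We work with the full Moran model for $N$ individuals under mutation, additive selection and single crossovers, on a sequence that is long compared with $\log N$ but shorter than any power of $N$. The effective population size is $N^{\alpha-1+o(1)}$, where $\alpha\in(1,2]$ is given by a one-dimensional variational problem. More precisely, we find the logarithmic asymptotics of the number of ancestors of the population, and of the probability of coalescence, on every polynomial time scale. Below the critical rate, one has $\alpha<2$, multiple mergers are as likely as pair mergers on the logarithmic scale, and the exponents are those of the Beta$(2-\alpha,\alpha)$ coalescent. The proof rests on an explicit solution of the linearised selection-recombination equation with arbitrarily many selected sites, and on a norm in which this solution and the nonlinearity obey bounds that are polynomial in the sequence length.
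\end{abstract}

\maketitle

\section{Introduction}

The \emph{selection-recombination equation}, which goes back to Kimura \cite{Kimura}, governs the type frequencies in an infinite population whose members differ in fitness and exchange genetic material. A main reason to study it is that selection at some sites of a sequence shapes the ancestry of all the others. Alberti and Baake \cite{AB} solved the equation for one selected site and any number of neutral ones. Their solution is an average over \emph{initiation processes}, which record for how long each site has been attached to the selected one; see \cite{AHB,Alberti} for further developments, again with one selected site. Two features of real populations lie outside this theory. A chromosome carries many selected sites, and the population is finite, so that ancestral lines coalesce.

The basic situation with both features is \emph{background selection} \cite{CMC}, where deleterious mutations arise all along the sequence and are removed by selection. Hudson and Kaplan \cite{HK} and Nordborg, Charlesworth and Charlesworth \cite{NCC} multiplied the effects of the individual selected sites; see \cite{ND} for a refinement. In the middle of a long sequence with small mutation and recombination rates $u$ and $\varrho$ per site, this predicts a neutral genealogy with the \emph{effective population size}
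\begin{equation}\label{classical}
N_e\approx N\,\ee^{-2u/\varrho}
\end{equation}
in place of the true size $N$. The formula is widely used to interpret genomic data. It is commonly regarded as valid when the product of $N_e$ and the selection coefficient is large \cite{Good}. In the opposite regime of very weak selection, scaling arguments and simulations point to genealogies with multiple mergers \cite{Good,NKS}.

Rigorous results on genealogies under selection cover, among other cases, one selected locus \cite{BES}, successive selective sweeps \cite{DS}, and asexual populations that accumulate beneficial mutations \cite{Schw17}. For a fixed, finite set of types near a stable equilibrium, $N_e$ is proportional to $N$, with a constant determined by the \emph{reproductive values} of the types \cite{FSTT}; compare \cite{BE}. None of this applies to a long recombining sequence. Here, there are far more types than individuals, and the population is never close to its deterministic equilibrium in total variation.

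In this article, we determine the order of magnitude of $N_e$ in that setting. We keep all rates per site fixed, so that selection is strong in the above sense, and let the sequence grow with $N$. There is then an explicit critical recombination rate below which
\[
N_e=N^{\alpha-1+o(1)}\qquad\text{with } 1<\alpha<2 .
\]
Thus, \eqref{classical} is wrong by a power of $N$, and every exponent between $0$ and $1$ occurs. In the setting of \eqref{classical}, the transition takes place at $u/\varrho\approx 4.91$. Moreover, the genealogy is not that of a neutral population of \emph{any} size: the number of ancestors a time $t$ ago decreases like $N t^{-1/(\alpha-1)}$, and any fixed number of lines coalesce about as readily as two. Theorem~\ref{main} has the precise statement.

These exponents are familiar from populations with heavy-tailed offspring numbers \cite{Schw03}. They have also been predicted for semi-pushed travelling waves \cite{BHK}, and a corresponding limit theorem holds for a branching model of such waves \cite{Tourniaire}. In our case, individuals are born one at a time, no mutation is beneficial, and no branching approximation is made. The heavy tail is produced by recombination, which occasionally assembles a stretch of length of order $\log N$ with unusually few mutations.

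The text is arranged as follows. Sections~\ref{sec:eq} and~\ref{sec:moran} set up the deterministic equation and the Moran model, and state the result. In Section~\ref{sec:lin}, we adapt the idea behind the initiation processes of \cite{AB} to solve the linearised equation. Section~\ref{sec:norm} turns this solution into a norm, in which the finite population is shown to be stable in Section~\ref{sec:stab}. The two parts of the theorem are then proved in Sections~\ref{sec:rare} and~\ref{sec:coal}, by following a neutral marker forward in time.

\section{The selection-recombination equation with many selected sites}\label{sec:eq}

Let $S=\{-n,\ldots,n\}$ be the set of sites. Site $0$ is neutral, and the sites in $S^*=S\setminus\{0\}$ are selected. A \emph{type} is an element $x$ of $X=\{0,1\}^{S^*}$, where $x_i=1$ indicates a deleterious mutation; we put $|x|=\sum_i x_i$. Throughout, the \emph{mutation rate} $u$, the \emph{selection intensity} $s$ and the \emph{recombination rate} $\varrho$ are fixed, with $0<u<s$ and $\varrho>0$. We set $\gamma=s-u$.

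Measures on $X$ are real and may be signed. We write $\mu(f)$ for the integral of $f$, and $\mu O$ for the measure $f\mapsto\mu(Of)$ if $O$ is a linear operator on functions. For $i\in S^*$, \emph{link} $i$ joins site $i$ to its neighbour in the direction of $0$. As in \cite{AB}, it divides the selected sites into a \emph{tail} $D_i=\{j\in S^*: j/i\geq1\}$ and a \emph{head} $C_i=S^*\setminus D_i$. Site $0$ always travels with the head. With superscripts denoting marginals, let
\[
\mu *_i\mu'=\mu^{C_i}\otimes\mu'^{\,D_i}.
\]
Let $m(x)=\sum_{i}(u-sx_i)$ be the fitness of $x$, and let $L=\sum_{i\in S^*}L_i$ be the mutation generator plus multiplication by $m$. Explicitly, $L_i$ acts on the $i$th variable via
\[
L_if(0)=uf(1),\qquad L_if(1)=-\gamma f(1).
\]
The selection-recombination equation with mutation reads $\dot\omega=\Psi(\omega,\omega)$, where
\begin{equation}\label{Psi}
\Psi(\nu,\omega)=\nu L-\omega(m)\,\nu+\varrho\sum_{i\in S^*}(\nu *_i\omega-\nu).
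\end{equation}
Let $\pi_1$ be the Bernoulli distribution with mean $u/s$. Since $\pi_1L_i=0$, the product measure $\pi=\pi_1^{\otimes S^*}$ is an equilibrium, the well-known mutation-selection balance; compare \cite{BB}.

Let $K_t=\ee^{tL_i}$, viewed as a positive operator on the functions of one variable. It satisfies $\pi_1K_t=\pi_1$, and $K_tf=\ee^{-\gamma t}f$ if $\pi_1(f)=0$. The function $h_t=K_t1$ is given by
\[
h_t(0)=1+\frac u\gamma\,(1-\ee^{-\gamma t}),\qquad h_t(1)=\ee^{-\gamma t}.
\]
Note that $\pi_1(h_t)=1$, that $h_t(1)\leq h_t(0)\leq s/\gamma$, and that $|\partial_t\log h_t|\leq s$. For $\beta\in[1,2]$, put
\begin{equation}\label{rhobeta}
\varrho_\beta=\sup_{t>0}\,\frac{1}{\beta t}\log\pi_1\big(h_t^\beta\big).
\end{equation}
The expression under the supremum is jointly continuous and strictly increasing in $\beta$. It is $O(t)$ as $t\to0$ and $O(1/t)$ as $t\to\infty$, uniformly in $\beta$. Hence, the supremum is attained, and $\varrho_\beta$ is continuous and strictly increasing, with
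\[
\varrho_1=0\qquad\text{and}\qquad \varrho_2=\max_{t>0}\,\frac1{2t}\log\Big(1+\frac u\gamma(1-\ee^{-\gamma t})^2\Big).
\]

\begin{definition}
We call $\varrho_2$ the \emph{critical recombination rate}. If $\varrho<\varrho_2$, let $\alpha\in(1,2)$ be the unique solution of $\varrho_\alpha=\varrho$. Otherwise, let $\alpha=2$.
\end{definition}

\begin{remark}
Eq.~\eqref{classical} refers to small $u/s$. As $u/s\to0$, a Taylor expansion gives
\[
\frac{\varrho_\beta}{u}\longrightarrow\max_{t>0}\Big(\frac{1-\ee^{-t}}{t}-\frac{1-\ee^{-\beta t}}{\beta t}\Big).
\]
In this limit, $\alpha$ depends on $u/\varrho$ alone, and $\alpha<2$ if and only if $u/\varrho$ exceeds $\min_{t>0}2t/(1-\ee^{-t})^2\approx4.91$. \hfill$\diamondsuit$
\end{remark}

\section{The Moran model and its ancestral lines}\label{sec:moran}

Consider $N$ individuals, and let $b\geq1$ be the rate of neutral reproduction. An individual of type $x$ experiences the following events.
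\begin{itemize}
\item Each site $i$ with $x_i=0$ mutates to $1$ at rate $u$.
\item At rate $b+s|x|$, the individual is replaced by a copy of a uniformly chosen parent.
\item For each $i\in S^*$, at rate $\varrho$, it is replaced by the offspring of two parents that are chosen uniformly and independently. The first provides $C_i$ and site $0$, and the second provides $D_i$.
\end{itemize}
An individual may be chosen as its own parent. The individuals at time $0$ are called \emph{founders}; their types are independent with law $\pi$. Every individual at time $t$ has inherited site $0$ from exactly one founder, and those with the same founder form a \emph{family}. Let $A_t$ be the number of families at time $t$, that is, the number of ancestors of the whole population at site $0$. Let $\Phi_k(t)$ be the probability that $k$ individuals, sampled without replacement at time $t$, all belong to one family.

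We let $N\to\infty$, with $n$ and $b$ depending on $N$ in such a way that
\begin{equation}\label{regime}
\frac{n}{\log N}\to\infty\qquad\text{and}\qquad\frac{\log(n+b)}{\log N}\to0 .
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{regime}. Fix $\theta>0$, and put $t=N^\theta$ and $\bar\theta=\min\{\theta,\alpha-1\}$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The number of ancestors satisfies
\[
\frac{\log A_t}{\log N}\longrightarrow1-\frac{\bar\theta}{\alpha-1}\qquad\text{in probability.}
\]
\item The probability of coalescence satisfies
\[
\Phi_2(t)=N^{\bar\theta-(\alpha-1)+o(1)}.
\]
If $\varrho<\varrho_2$, the same formula holds for $\Phi_k(t)$, for every fixed $k\geq2$.
\end{enumerate}
\end{theorem}

A unit of time comprises $N^{o(1)}$ generations. The effective population size, defined as the inverse rate of pair coalescence per generation over any period $N^\theta$ with $\theta<\alpha-1$, is therefore $N^{\alpha-1+o(1)}$. If $b$ is proportional to $n$, the numbers of mutations and crossovers per sequence and generation are of order one, and the selection coefficient per generation is of order $1/n$.

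\begin{remark}
For $\alpha<2$, the exponents in Theorem~\ref{main} are those of the Beta$(2-\alpha,\alpha)$ coalescent at time $t/N^{\alpha-1}$; see \cite{BBS} for its number of blocks. Kingman's coalescent would make $A_t$ inversely proportional to $t$, and $\Phi_3$ of order $\Phi_2^2$, whatever its time scale. We do not determine the factors $N^{o(1)}$, and we do not claim convergence to a particular coalescent process. \hfill$\diamondsuit$
\end{remark}

We access the ancestry by duality. Give each founder the \emph{mark} $\iota=1$ with probability $z_0$, and $\iota=0$ otherwise, independently of everything else, and let marks be inherited with site $0$. If the individuals at time $t$ have types $x^k$ and marks $\iota^k$, set
\[
\omega_t=\frac1N\sum_{k=1}^N\delta_{x^k},\qquad\nu_t=\frac1N\sum_{k=1}^N\iota^k\,\delta_{x^k}.
\]
Conditioning on the families gives
\begin{equation}\label{duality}
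\PP(\nu_t=0)=\EE\,(1-z_0)^{A_t},\qquad
\frac{\EE\,(\nu_t(1)-z_0)^2}{z_0(1-z_0)}=\frac1N+\Big(1-\frac1N\Big)\Phi_2(t).
\end{equation}
The generator $\fG$ of the marked population satisfies $\fG\omega=\Psi(\omega,\omega)$ and $\fG\nu=\Psi(\nu,\omega)$, exactly and for every $N$.

\section{Solution of the linearised equation}\label{sec:lin}

Write $\xi=\omega-\pi$, and define
\[
\cG\mu=\Psi(\mu,\pi),\qquad\cB(\mu,\xi)=-\xi(m)\mu+\varrho\sum_{i\in S^*}\mu *_i\xi,\qquad\cA\xi=\cG\xi+\cB(\pi,\xi).
\]
Then $\cG\pi=0$, and
\begin{equation}\label{split}
\Psi(\mu,\omega)=\cG\mu+\cB(\mu,\xi),\qquad\Psi(\omega,\omega)=\cA\xi+\cB(\xi,\xi).
\end{equation}
We always consider $\cA$ on the space of measures of total mass $0$. This space is invariant because $L1=m$, and it contains $\cB(\xi,\xi)$ along with $\xi$.

Equip the links with independent exponential clocks of rate $\varrho$. For $j,k\in S$, let $T_{jk}$ be the first time at which a clock between $j$ and $k$ rings, with $T_{kk}=\infty$. The links that have rung by time $t$ cut $S$ into intervals, which form a partition $\varSigma_t$. Let $\Pi_B$ integrate out the variables in $B\subseteq S^*$ with respect to $\pi$. For $k\in S$, define the random positive operator
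\[
O^k_t=\bigotimes_{j\in S^*}O^k_{t,j},\qquad\text{where } O^k_{t,j}=\begin{cases}K_t,&T_{jk}>t,\\ K_{T_{jk}}\Pi_{\{j\}},&T_{jk}\leq t.\end{cases}
\]
It satisfies $\pi O_t^k=\pi$. It depends on $k$ only through the block $J\in\varSigma_t$ that contains $k$, so we also call it $O^J_t$. As with the initiation processes of \cite{AB}, each site feels selection for a time that is set by recombination alone.

\begin{prop}\label{solution}
For all $f$ and $\mu$, and all $\xi$ with $\xi(1)=0$,
\[
(\ee^{t\cG}\mu)(f)=\EE\,\mu(O^0_tf)\qquad\text{and}\qquad(\ee^{t\cA}\xi)(f)=\EE\sum_{J\in\varSigma_t}\xi\big(O^J_t(f-\pi(f))\big).
\]
\end{prop}

\begin{proof}
Let $B^k_i\in\{C_i,D_i\}$ be the set of selected sites that link $i$ separates from $k$, and let $L^k=L+\varrho\sum_i(\Pi_{B^k_i}-1)$. Then $\ee^{tL^k}$ is the expectation of the product obtained from $\ee^{tL}$ by inserting the factors $\Pi_{B_i^k}$ at the times of independent Poisson processes of rate $\varrho$. At each site, everything to the right of the first projection is absorbed by it, because $\pi_1K_r=\pi_1$. Hence $\ee^{tL^k}=\EE\, O^k_t$. Since $\cG\mu=\mu L^0$, the first formula follows.

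Next, we have
\[
(\cA\xi)(f)=\xi(Lf)-\xi(m)\pi(f)+\varrho\sum_i\xi(\Pi_{D_i}f+\Pi_{C_i}f-f).
\]
If $\Pi_{\{k\}}f=0$ for some $k\in S^*$, this reduces to $\xi(L^kf)$. The kernel of $\Pi_{\{k\}}$ is invariant under $L^k$, since $\Pi_{\{k\}}L_k=0$ and $\Pi_{\{k\}}$ commutes with all other terms. So $(\ee^{t\cA}\xi)(f)=\EE\,\xi(O^k_tf)$ for such $f$. In general, write $f-\pi(f)=\sum_{k\in S^*}f_k$ with $f_k=\Pi_{\{j<k\}}f-\Pi_{\{j\leq k\}}f$, so that $\Pi_{\{k\}}f_k=0$. The sum over the sites of a block $J$ telescopes. As $O^J_t=O^J_t\Pi_{S^*\setminus J}$, we get $\sum_{k\in J\cap S^*}O^J_tf_k=O^J_t(f-\pi(f))$, which proves the second formula.
\end{proof}

For $\tau\in[0,\infty)^{S^*}$, let $h_\tau(x)=\prod_jh_{\tau_j}(x_j)$. With $\tau^0=(T_{j0})_{j\in S^*}$, the \emph{reproductive value} at site $0$ is
\[
v=\lim_{t\to\infty}\EE\, O^0_t1=\EE\,h_{\tau^0}.
\]
Clearly, $\pi(v)=1$ and $(\cG\mu)(v)=0$ for all $\mu$. We remove the eigenvalue $0$ of $\cG$ by setting $\cC\mu=\cG\mu-\mu(v)\pi$, which gives
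\begin{equation}\label{expC}
\ee^{t\cC}\mu=\ee^{t\cG}\mu-(1-\ee^{-t})\mu(v)\pi.
\end{equation}

\section{A norm for long sequences}\label{sec:norm}

From now on, \eqref{regime} is in force and $N$ is large. We write $a\lesssim a'$ if $a\leq N^{o(1)}a'$. The factor $N^{o(1)}$ is deterministic. It may depend on the fixed parameters and exponents and on the sequences $n$ and $b$, but is uniform in everything else. In particular, every fixed power of $n$ or $b$ is $\lesssim1$. The letters $C$ and $c$ denote positive constants.

Fix $\beta\in(1,\alpha)$ and constants with $\varrho_\beta<c_1<c_2<\varrho$. A \emph{profile} is a vector $\tau\in[0,\infty)^{S^*}$ that is unimodal, that is, first nondecreasing and then nonincreasing. With $\bar t=\varrho_\beta^{-1}\log(s/\gamma)$, its \emph{area} and its \emph{weight} are
\[
|\tau|=\sum_j\min\{\tau_j,\bar t\},\qquad w(\tau)=\max\big\{\ee^{c_1|\tau|},\,N^{-4}\ee^{c_2|\tau|}\big\}.
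\]
By \eqref{rhobeta} and $h_t\leq s/\gamma$, we have
\begin{equation}\label{moment}
\pi(h_\tau^\beta)\leq\ee^{\beta\varrho_\beta|\tau|}.
\end{equation}

\begin{definition}
Let $\cF$ consist of all complex-valued product functions $f(x)=\prod_jf_j(x_j)$ such that $|f|\leq h_\tau/w(\tau)$ for some profile $\tau$. We set
\[
\|\mu\|=\sup_{f\in\cF}|\mu(f)|\qquad\text{and}\qquad W(x)=\|\delta_x\|=\sup_\tau\frac{h_\tau(x)}{w(\tau)}.
\]
\end{definition}

The factors of a product function with $|f|\leq h_\tau$ can be scaled so that $|f_j|\leq h_{\tau_j}$ for all $j$. Note that $\|\pi\|=1$ and $W\geq1$, that mutation does not increase $W$, and that $|\mu|\leq\mu'$ implies $\|\mu\|\leq\|\mu'\|$. Since $\cF$ contains the indicator of every point, we also have $|\mu|(1)\leq4^n\|\mu\|$.

\begin{lemma}\label{algebra}
We have $\|\mu *_i\mu'\|\leq\|\mu\|\,\|\mu'\|$. Furthermore,
\[
\|\mu L\|+|\mu(m)|+|\mu(v)|+\EE\,|\mu(O^k_tf)|\lesssim\|\mu\|
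\]
for $f\in\cF$, $k\in S$ and $t\geq0$. In particular, $\cA$, $\cB$ and $\cC$ have norms $\lesssim1$.
\end{lemma}

\begin{proof}
The restrictions of a profile to $C_i$ and to $D_i$, extended by $0$, are profiles whose areas add up. Since $\log w$ is a convex function of the area that vanishes at $0$, it is superadditive. This gives the first claim. Next, $L_i$ maps $\cF$ into $s\cF$, and $m=L1$.

If $f$ is a product function with $|f|\leq h_\tau$, then $O^k_tf$ is a product function of modulus at most $h_{\tau'}$, where $\tau'_j=\tau_j+t$ in the block of $k$, and $\tau'_j=T_{jk}\leq t$ outside it. This $\tau'$ is unimodal, and
\[
w(\tau')\leq w(\tau)\exp\Big(c_2\bar t+c_2\sum_{j\neq k}T_{jk}\Big).
\]
The sums to the left and to the right of $k$ are independent. Let $a_\ell$ be the expectation of $\exp(c_2\sum_{j=1}^\ell T_{k+j,k})$. Conditioning on the first of the $\ell$ clocks to ring gives
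\[
a_\ell=\frac{\varrho}{\varrho-c_2}\cdot\frac1\ell\sum_{j=0}^{\ell-1}a_j,\qquad\text{whence}\qquad a_\ell=\prod_{j=1}^\ell\Big(1+\frac{c_2}{(\varrho-c_2)j}\Big)\leq n^C.
\]
This bounds $\EE|\mu(O^k_tf)|$. The bound for $\mu(v)$ follows with $k=0$, $f=1$ and $t\to\infty$.
\end{proof}

The semigroups of $\cA$ and $\cC$ are not positive. The second part of the next lemma shows that their negative parts are dominated by $\pi$, which is crucial for rare types.

\begin{lemma}\label{decay}
There is a function $\kappa\geq0$ with $\sup_t\kappa(t)+\int_0^\infty\kappa(t)\dd t\lesssim1$ such that $\ee^{t\cA}$ and $\ee^{t\cC}$ have norm at most $\kappa(t)$. Moreover, for all $F\geq0$, all probability measures $\omega$, and all $\nu\geq0$,
\begin{equation}\label{onesided}
\big(\ee^{t\cA}(\omega-\pi)\big)(F)\geq-\kappa(t)\|\omega\|\,\pi(F),\qquad(\ee^{t\cC}\nu)(F)\geq-\kappa(t)\|\nu\|\,\pi(F).
\end{equation}
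\end{lemma}

\begin{proof}
All claims hold with $N^{o(1)}$ in place of $\kappa(t)$, by Proposition~\ref{solution}, Eq.~\eqref{expC} and Lemma~\ref{algebra}. Indeed, by positivity and $\pi O_t^J=\pi$, the left-hand sides in \eqref{onesided} are at least $-\pi(F)\sum_k\EE\,\omega(O^k_t1)$ and $-\pi(F)\nu(v)$, respectively.

They also hold with $\ee^{Cn-ct}$ in place of $\kappa(t)$. To see this, note that each $O^k_t$ has norm at most $\ee^{Cn}$ on $L^\infty$. With probability at least $1-2n\ee^{-\varrho t}$, all clocks have rung by time $t$. Then $O^0_tf=\pi(f)h_{\tau^0}$, and $|O^k_t(f-\pi(f))|\leq\ee^{Cn-\gamma t}\|f\|_\infty$ for all $k$. So both semigroups have norm at most $\ee^{Cn-ct}$ in total variation. It remains to use $|\mu|(1)\leq4^n\|\mu\|$, as well as $\|f\|_\infty\leq\ee^{Cn}$ for $f\in\cF$, and $\|F\|_\infty\leq\ee^{Cn}\pi(F)$. Now let $\kappa$ be the minimum of the two bounds.
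\end{proof}

Unimodality ensures that only few profiles matter for $W$.

\begin{lemma}\label{net}
We have $\pi(W^\beta)\lesssim1$. There is a set $\cN\subset\cF$ of positive functions, of cardinality $\lesssim1$, such that $W(x)\lesssim\max_{f\in\cN}f(x)$ whenever $W(x)\leq N^3$.
\end{lemma}

\begin{proof}
Let $\lambda=(\log n/\log N)^{1/2}$, which tends to $0$. Given a profile $\tau$, put $g_j=1-\ee^{-\gamma\tau_j}$, so that $\sum_jg_j\leq C|\tau|$. Cut $g$ next to a maximum into two monotone sequences. In each, first round the values down to the set that consists of $0$ and the numbers $(1+\lambda)^{-k}\geq1/n$. Then shorten each nonempty superlevel set, from its outer end, to the nearest length of the form $\lceil(1+\lambda)^k\rceil$. The result $g'\leq g$ corresponds to a profile $\tau'\leq\tau$, and $\sum_j(g_j-g'_j)\leq C(\lambda|\tau|+1)$. By the formula for $h_t$,
\begin{equation}\label{round}
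h_\tau\leq h_{\tau'}\exp\Big(\frac u\gamma\sum_j(g_j-g'_j)\Big)\leq C\ee^{C\lambda|\tau|}h_{\tau'}.
\end{equation}
Each half of $g'$ is a monotone path in a grid with $O(\lambda^{-1}\log n)$ rows and columns. So there are at most $\exp(C\lambda^{-1}\log n)\lesssim1$ rounded profiles. Let $\cN$ consist of the corresponding functions $h_{\tau'}/w(\tau')$. As $c_1>\varrho_\beta$, Eq.~\eqref{round} gives $W\leq C\max_{\tau'}\ee^{-\varrho_\beta|\tau'|}h_{\tau'}$, and $\pi(W^\beta)\lesssim1$ follows from \eqref{moment}.

Now let $W(x)\leq N^3$ and $a=4\log N/(c_2-c_1)$. A profile $\tau$ can be cut into at most $1+|\tau|/(a-\bar t)$ consecutive pieces of area at most $a$. For these, the first term in the definition of $w$ is the larger one. Hence
\[
\frac{h_\tau(x)}{w(\tau)}\leq N^{3+3|\tau|/(a-\bar t)}\,\ee^{c_1|\tau|}\cdot N^4\ee^{-c_2|\tau|}\leq N^7\ee^{-(c_2-c_1)|\tau|/5}.
\]
Since $W\geq1$, only profiles with $|\tau|\leq C\log N$ contribute to $W(x)$. For them, the factor in \eqref{round} is $\lesssim1$, and $w(\tau')\leq w(\tau)$.
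\end{proof}

Heavy tails call for truncation. For $Z>0$ and $a\geq0$, let $\phi_Z(a)=a^2/(Z+a)$. Since $\phi_Z(a)\leq Z^{1-\beta}a^\beta$, Eq.~\eqref{moment} shows that
\begin{equation}\label{upper}
\pi(\phi_Z(f))\leq Z^{1-\beta}\qquad\text{for all positive } f\in\cF.
\end{equation}
The function $\phi_Z(f)$ is not a product, but the norm still controls it. This is why we admit complex test functions.

\begin{lemma}\label{fourier}
For positive $f\in\cF$ and $Z>0$, we have $|\mu(\phi_Z(f))|\lesssim\|\mu\|$.
\end{lemma}

\begin{proof}
Multiply $a\mapsto\ee^a/(Z+\ee^a)$ by a piecewise linear cutoff that equals $1$ on $[-n^2,n^2]$ and vanishes outside $[-n^2-1,n^2+1]$. The resulting function $g$ has Sobolev $H^1$-norm at most $Cn$. So $g(a)=\int\ee^{\mathrm i\lambda a}\hat g(\lambda)\dd\lambda$ with $\int|\hat g|\leq Cn$. As $f^{1+\mathrm i\lambda}\in\cF$, we get $|\mu(f\,g(\log f))|\leq Cn\|\mu\|$. Finally, $f\leq\ee^{Cn}$ implies $|\phi_Z(f)-f\,g(\log f)|\leq\ee^{-n^2}$, and $|\mu|(1)\leq4^n\|\mu\|$.
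\end{proof}

The last lemma of this section complements \eqref{upper} and shows where $\alpha$ comes from.

\begin{lemma}\label{tail}
We have $v\gtrsim1$. For every $Z\in[1,N]$, there is a positive $f\in\cF$ with $f\lesssim v$ and $\pi(\phi_Z(f))\gtrsim Z^{1-\alpha}$.
\end{lemma}

\begin{proof}
If the links $\pm1$ ring before time $1/n$, then $h_{\tau^0}\geq\ee^{-2s}$. So $v\geq cn^{-2}$, and we may take $f=1$ if $\alpha=2$.

Let $\alpha<2$, and let $t_*$ attain the supremum in the definition of $\varrho_\alpha=\varrho$. Then $g=\ee^{-\varrho t_*}h_{t_*}$ is nonconstant with $\pi_1(g^\alpha)=1$, so $a=\pi_1(g^\alpha\log g)>0$. Put
\[
\ell=\big\lceil a^{-1}\big(\log Z+(\log N)^{2/3}\big)\big\rceil,\qquad f(x)=\prod_{j=1}^\ell g(x_j).
\]
We have $\ell<n$ by \eqref{regime}, and $f\in\cF$ because $c_2<\varrho$. Under the product measure $f^\alpha\pi$, the variable $\log f$ has mean $\ell a$ and variance $O(\log N)$. By Chebyshev's inequality, it lies between $\log Z$ and $\log Z+3(\log N)^{2/3}$ with probability at least $1/2$. Hence $\pi(f\geq Z)\gtrsim Z^{-\alpha}$, and so $\pi(\phi_Z(f))\gtrsim Z^{1-\alpha}$.

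Consider the event that link $1$ rings in $[t_*,t_*+1/n]$, the links $2,\ldots,\ell$ ring after $t_*$, and the links $-1$ and $\ell+1$ ring before $1/n$. It has probability at least $cn^{-3}\ee^{-\varrho\ell t_*}$, and it implies $h_{\tau^0}\geq\ee^{-2s}\ee^{\varrho\ell t_*}f$. Thus $f\lesssim v$.
\end{proof}

\section{Stability of the finite population}\label{sec:stab}

Unless stated otherwise, we now assume $0<\theta<\alpha-1$, reserve $t=N^\theta$ for the time horizon, and write $r$ for the running time. The exponent $\beta<\alpha$ and a number $\varepsilon>0$ will always satisfy $\theta+3\varepsilon<\beta-1$. With $\eta=N^{-\varepsilon}$, this implies
\begin{equation}\label{horizon}
t\,(N\eta)^{1-\beta}\leq\eta^2 .
\end{equation}
Let $Y_r=\|\xi_r\|$ and $\hs=\inf\{r\geq0:Y_r>\eta\}$.

To separate the frequency of the marker from its association with the types, we introduce a continuous process $p$ with values in $[0,1]$, along with $\chi$ and $M$, by
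\[
\dot p=\nu(v)-p\,\omega(v),\qquad\chi=\nu-p\,\omega,\qquad M=p+\chi(v)=\nu(v)-p\,\xi(v).
\]
The initial value of $p$ will be chosen as needed. Since $\dot p=M-p$, the process $p$ cannot leave a closed interval as long as $M$ stays in it. We include the motion of $p$ in $\fG$. With $\cB'(\chi,\xi)=\cB(\chi,\xi)-\chi(v)\xi$, Eq.~\eqref{split} gives
\begin{equation}\label{drifts}
\fG\xi=\cA\xi+\cB(\xi,\xi),\qquad\fG\chi=\cC\chi+\cB'(\chi,\xi),\qquad\fG M=\cB'(\chi,\xi)(v).
\end{equation}
In particular, $|\fG M|\lesssim Y\|\chi\|$, so $M$ is close to a martingale.

We measure fluctuations at a \emph{level} $y>0$ by $H_y(a)=\sqrt{y^2+a^2}-y$. This function is convex and $1$-Lipschitz in $a$, agrees with $\min\{a^2/y,|a|\}$ up to constant factors, and satisfies $|a|\leq y+H_y(a)$. For $a\geq0$, the quantity $NH_y(a/N)$ agrees with $\phi_{Ny}(a)$ up to constant factors.

Each event replaces an individual with type and mark $(x,\iota)$ by one with $(x',\iota')$. Let $\sJ[\,\cdot\,]$ be the sum over all events that are possible in the current state, weighted by their rates, and set
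\[
Q^\xi_y=\sJ\Big[H_y\Big(\frac{W(x)+W(x')}N\Big)\Big],\qquad Q^\chi_y=\sJ\Big[H_y\Big(\frac{|\iota-p|W(x)+|\iota'-p|W(x')}N\Big)\Big]\leq Q^\xi_y .
\]
The arguments of $H_y$ bound the norms of the jumps of $\xi$ and $\chi$. Given stopping times $\sigma\leq\sigma'$, we abbreviate $\EE[\,\cdot\,;\sigma<\sigma']$ by $\EE'$, and $\int_\sigma^{\sigma'}\cdot\dd r$ by $\int$.

\begin{lemma}\label{damping}
Let $\zeta$ be $\xi$ or $\chi$, and let $y>0$. For stopping times $\sigma\leq\sigma'\leq t\wedge\hs$ and for $r\leq t$,
\begin{align}
\EE'\Big[H_y(\|\zeta_{\sigma'}\|)+\int H_y(\|\zeta\|)\Big]&\lesssim\EE'\Big[H_y(\|\zeta_\sigma\|)+\int Q^\zeta_y\Big],\label{D1}\\
\EE\big[H_y(\|\zeta_r\|);r<\hs\big]&\lesssim\EE H_y(\|\zeta_0\|)+\sup_{r'\leq t}\EE\big[Q^\zeta_y(r');r'<\hs\big].\label{D2}
\end{align}
Moreover, independent centred random measures $\mu_k$ satisfy
\begin{equation}\label{D3}
\EE H_y\Big(\Big\|\sum_k\mu_k\Big\|\Big)\lesssim\sum_k\EE H_y(\|\mu_k\|).
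\end{equation}
\end{lemma}

\begin{proof}
We first pass to a smooth norm. By the first inequality in \eqref{round}, rounding each $1-\ee^{-\gamma\tau_j}$ down to a multiple of $1/n$ changes $\|\cdot\|$ by a bounded factor. For fixed $\tau$, the integral $\mu(f)$ is linear in each $f_j$, whose two values range over discs. A disc lies within $1+O(n^{-2})$ times an inscribed regular $n$-gon. Hence, there is a set $\cF_0\subset\cF$ of at most $n^{6n}$ functions with $\|\mu\|\leq C\max_{\cF_0}|\mu(f)|$. Let $\|\mu\|_\circ$ be the $\ell^q$-norm, with $q=n^2$, of the real and imaginary parts of $(\mu(f))_{f\in\cF_0}$. It agrees with $\|\mu\|$ up to constant factors. The square $V$ of an $\ell^q$-norm with $q\geq2$ is continuously differentiable and satisfies
\begin{equation}\label{smooth}
V(\mu+\Delta)\leq V(\mu)+V'(\mu)\Delta+(q-1)V(\Delta);
\end{equation}
this is the estimate behind Nemirovski's inequality, see \cite{DGVW}.

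Let $\cD=\cA$ if $\zeta=\xi$, and $\cD=\cC$ if $\zeta=\chi$. Then $V(\mu)=\int_0^\infty\|\ee^{r\cD}\mu\|_\circ^2\dd r$ is again the square of a norm and satisfies \eqref{smooth}. Furthermore, $V'(\mu)\cD\mu=-\|\mu\|_\circ^2$. Lemma~\ref{decay} gives $V(\mu)\lesssim\|\mu\|^2$. Conversely, $\|\mu\|_\circ^2\leq2(V(\mu)V(\cD\mu))^{1/2}$ and Lemma~\ref{algebra} give $\|\mu\|^2\lesssim V(\mu)$.

Put $U=H_y(\sqrt V)=\sqrt{y^2+V}-y$. The remainder $U(\mu+\Delta)-U(\mu)-U'(\mu)\Delta$ is at most $qV(\Delta)/y$, by \eqref{smooth} and the concavity of the root. It is also at most $2\sqrt{V(\Delta)}$, by the Lipschitz property. So it is $\lesssim H_y(\|\Delta\|)$. The same argument with $V=\|\cdot\|_\circ^2$, applied to one summand at a time, proves \eqref{D3}. On $\{Y\leq\eta\}$, the bilinear terms in \eqref{drifts} have norm $\lesssim\eta\|\zeta\|$, so $V'(\zeta)\fG\zeta\leq-\|\zeta\|_\circ^2/2$. Therefore,
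\[
\fG U(\zeta)\leq-\lambda U(\zeta)+N^{o(1)}Q^\zeta_y\qquad\text{for some }\lambda\gtrsim1 .
\]
Dynkin's formula for $U(\zeta_r)$ gives \eqref{D1}, and that for $\ee^{\lambda r}U(\zeta_r)$ gives \eqref{D2}.
\end{proof}

Clearly, \eqref{D1} also holds with $\EE$ in place of $\EE'$. In the scalar case, the Taylor remainder of $H_y$ lies between $0$ and $CH_y(\Delta)$. Thus, for every real $a$,
\begin{equation}\label{D4}
-N^{o(1)}Y\|\chi\|\leq\fG H_y(M-a)\lesssim Y\|\chi\|+Q^\chi_y .
\end{equation}

Next, we bound the noise by linear functionals, up to quadratic errors.

\begin{lemma}\label{jumps}
For every $y>0$, there is a function $G_y\geq0$ with $\pi(G_y)\lesssim(Ny)^{1-\beta}$ and $|\mu(G_y)|\lesssim\|\mu\|$ for all $\mu$ such that, on $\{Y\leq\eta\}$,
\[
Q^\xi_y\lesssim\omega(G_y)+Y^2,\qquad Q^\chi_y\lesssim\nu(G_y)+p\,\omega(G_y)+Y\|\chi\|+pY^2 .
\]
\end{lemma}

\begin{proof}
Let $F=\sum_{f\in\cN}\phi_{Ny}(f)$ and $G_y=F+\sum_i(\Pi_{C_i}F+\Pi_{D_i}F)$. The properties of $G_y$ follow from \eqref{upper} and Lemmas~\ref{algebra} and~\ref{fourier}. Since $\|\omega\|\leq2$, all types present have $W\leq2N$, and all possible offspring have $W\leq4N^2$. So Lemma~\ref{net} applies to them and yields
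\[
\sJ\big[\iota H_y(W(x)/N)+\iota'H_y(W(x')/N)\big]\lesssim\nu(F)+\sum_i(\nu *_i\omega)(F).
\]
As $\nu *_i\omega=\nu *_i\pi+p\,\pi *_i\xi+(\chi+p\xi)*_i\xi$, we have
\[
(\nu *_i\omega)(F)\leq\nu(\Pi_{D_i}F)+p\,\omega(\Pi_{C_i}F)+N^{o(1)}Y(\|\chi\|+pY).
\]
If all individuals are marked and $p=1$, this is the claim for $Q^\xi_y$. The claim for $Q^\chi_y$ then follows from $|\iota-p|\leq\iota+p$ and $H_y(pa)\leq pH_y(a)$.
\end{proof}

Since $\EE\xi_0=0$, Dynkin's formula for $r'\mapsto\ee^{(r-r')\cA}\xi_{r'}$ shows that, for every stopping time $\sigma$,
\begin{equation}\label{duhamel}
\EE[\xi_r;r<\sigma]=\int_0^r\ee^{(r-r')\cA}\,\EE\big[\cB(\xi_{r'},\xi_{r'});r'<\sigma\big]\dd r'-\EE\big[\ee^{(r-\sigma)\cA}\xi_\sigma;\sigma\leq r\big].
\end{equation}
This allows us to close the estimates.

\begin{prop}\label{stability}
Let $0<y\leq\eta$. For $r\leq t$ and all stopping times $\sigma\leq t\wedge\hs$,
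\begin{equation}\label{S1}
\EE[Q^\xi_y(r);r<\hs]\lesssim(Ny)^{1-\beta},\qquad\EE H_y(Y_\sigma)\lesssim t(Ny)^{1-\beta},\qquad\EE Y_\sigma\lesssim\eta .
\end{equation}
Moreover,
\begin{equation}\label{S2}
\EE[1+Y_{\hs};\hs\leq t]+\eta^{-2}\,\EE\int_0^{t\wedge\hs}Y_r^2\dd r\lesssim\frac{t(N\eta)^{1-\beta}}\eta\leq\eta .
\end{equation}
In particular, $\PP(\hs\leq t)\to0$.
\end{prop}

\begin{proof}
Let $I_0=(N\eta)^{1-\beta}$ and $I=I_0+\sup_{r\leq t}\EE[Q^\xi_\eta(r);r<\hs]$, which is finite. By \eqref{D3} and $\pi(W^\beta)\lesssim1$, we have $\EE H_y(Y_0)\lesssim(Ny)^{1-\beta}$. So \eqref{D2} and \eqref{D1} give
\[
\EE[Y_r^2;r<\hs]\lesssim\eta I\qquad\text{and}\qquad\EE[1+Y_{\hs};\hs\leq t]\lesssim tI/\eta .
\]
Evaluate \eqref{duhamel} with $\sigma=\hs$ at $G_y$, and apply \eqref{onesided} to the last term. With Lemma~\ref{jumps}, we obtain
\[
\EE[Q^\xi_y(r);r<\hs]\lesssim(Ny)^{1-\beta}(1+tI/\eta)+\eta I .
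\]
For $y=\eta$, this and \eqref{horizon} give $I\lesssim I_0+\eta I$. As $\eta$ is a negative power of $N$, it follows that $I\lesssim I_0$. Inserting this above proves \eqref{S2} and the first part of \eqref{S1}. The other two parts follow from \eqref{D1} and $Y\leq\eta+H_\eta(Y)$.
\end{proof}

\section{The fate of a rare marker}\label{sec:rare}

By \eqref{duality}, the number of ancestors is determined by how rare a marker must be in order to die out by time $t$. We first need errors that are small relative to its frequency.

\begin{lemma}\label{relative}
Let $z\leq1\leq T$ and $y$ satisfy
\begin{equation}\label{levels}
y\geq\eta z,\qquad Ny\geq N^c,\qquad zT(Ny)^{1-\beta}\leq y,
\end{equation}
with some fixed $c>0$. Let $\sigma\leq\sigma'\leq t\wedge\hs\wedge(\sigma+T)$ be stopping times such that $\EE'\|\chi_\sigma\|\lesssim y$, and $p\leq z$ on $[\sigma,\sigma']$ whenever $\sigma<\sigma'$. Then $\|\EE'\!\int\xi\|\lesssim\eta$, and
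\[
\Big\|\EE'\!\int\chi\Big\|+\EE'\!\int\Big(H_y(\|\chi\|)+Q^\chi_y+\frac{Y\|\chi\|}\eta\Big)\lesssim y .
\]
\end{lemma}

\begin{proof}
Let $I=y+\EE'\!\int Q^\chi_y$. By \eqref{D1}, we have $\EE'\|\chi_{\sigma'}\|+\EE'\!\int H_y(\|\chi\|)\lesssim I$. Distinguishing whether or not $\|\chi\|\leq y$, one sees that
\begin{equation}\label{young}
Y\|\chi\|\leq C\big(yY^2/\eta+\eta H_y(\|\chi\|)\big)\qquad\text{on }\{Y\leq\eta\}.
\end{equation}
So $\EE'\!\int Y\|\chi\|\lesssim\eta I$ by \eqref{S2}. With $\cR_\cD=\int_0^\infty\ee^{r\cD}\dd r=-\cD^{-1}$, Dynkin's formula reads
\[
\EE'\!\int\xi=\cR_\cA\,\EE'\Big[\xi_\sigma-\xi_{\sigma'}+\int\cB(\xi,\xi)\Big],\qquad\EE'\!\int\chi=\cR_\cC\,\EE'\Big[\chi_\sigma-\chi_{\sigma'}+\int\cB'(\chi,\xi)\Big].
\]
By Lemma~\ref{decay} and Proposition~\ref{stability}, these have norms $\lesssim\eta$ and $\lesssim I$, respectively. It remains to prove $I\lesssim y$.

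We have $\chi=\nu-p\pi-p\xi$ and $\cR_\cC\pi=\pi$. So \eqref{onesided} gives
\[
-(\cR_\cC\chi)(G_y)\lesssim\pi(G_y)(\|\nu\|+p)+pY,
\]
where $\|\nu\|\leq\|\chi\|+p(1+Y)$. We use this for $\chi_{\sigma'}$ and get, by \eqref{levels},
\[
\EE'\!\int\chi(G_y)\lesssim y+\big(\eta+(Ny)^{1-\beta}\big)I .
\]
Likewise, $z\,\EE'\!\int\omega(G_y)\lesssim zT(Ny)^{1-\beta}+z\eta\lesssim y$. Since $\nu(G_y)+p\,\omega(G_y)\leq\chi(G_y)+2z\,\omega(G_y)$, Lemma~\ref{jumps} now yields $I\lesssim y+(\eta+(Ny)^{1-\beta})I$. Hence $I\lesssim y$.
\end{proof}

In the other direction, individuals of high reproductive value force $M$ to move.

\begin{lemma}\label{activity}
Let $z\leq N^{-c}$, and let $(a,\mu)$ be either $(0,\nu)$ or $(\frac12,\omega)$. Let $\sigma\leq\sigma'\leq t$ be stopping times with $|p-a|\leq z$ and $|M-a|\leq z$ on $[\sigma,\sigma')$. Then
\[
\EE'\!\int\mu(\phi_{Nz}(v))\lesssim\EE'\Big[H_z(M_{\sigma'}-a)+\int Y\|\chi\|\Big].
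\]
\end{lemma}

\begin{proof}
At points of $[-z,z]$, the first-order Taylor remainder of $H_z$ for an increment $\Delta$ is at least $cH_z(\Delta)$. By Dynkin's formula, it suffices to show $\sJ[H_z(\Delta M)]\gtrsim\mu(\phi_{Nz}(v))$. Put $g_k=(\iota^k-p)v(x^k)$. Individual $k$ is replaced by a copy of individual $k'$ at rate at least $1/N$, and then $\Delta M=(g_{k'}-g_k)/N$. The mean of the $g_{k'}$ is $\chi(v)=M-p$. Jensen's inequality gives
\[
\sJ[H_z(\Delta M)]\geq\sum_kH_z\big((g_k-\chi(v))/N\big).
\]
Here, $|\chi(v)|\leq2z\leq\min v/8$ by Lemma~\ref{tail}, while $|g_k|\geq v(x^k)/4$ for all individuals counted by $\mu$. This proves the claim.
\end{proof}

\begin{prop}\label{fate}
Let $z_0=N^{a-1}$ with $0<a<1$. Then $\PP(\nu_t=0)$ tends to $0$ if $a(\alpha-1)>\theta$, and to $1$ if $a(\alpha-1)<\theta$.
\end{prop}

\begin{proof}
\emph{Survival.} Choose $\beta<\alpha$ with $a(\beta-1)>\theta$, and then an admissible $\varepsilon$. For small $\delta>0$, the values $z=2z_0$, $T=t$ and $y=z_0N^{-\delta}$ satisfy \eqref{levels}. Start from $p_0=z_0$. Then $\chi_0$ is a sum of independent centred terms, and \eqref{D3} gives $\EE\|\chi_0\|\lesssim y+z_0(Ny)^{1-\beta}\lesssim y$. Let $\sigma=0$, and let $\sigma'$ be the minimum of $t$, $\hs$, and the first time at which $|M-z_0|>z_0/2$. By \eqref{D4} and Lemma~\ref{relative}, we have $\EE|M_{\sigma'}-z_0|\lesssim y$. With probability tending to $1$, therefore, $\sigma'=t<\hs$ and $M_t\geq z_0/2$. In this case, $\nu_t(v)=M_t+p_t\xi_t(v)>0$.

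\emph{Extinction.} Let $\varepsilon=(\alpha-1-\theta)/4$, $d=10/(\alpha-1)$ and $\beta=\alpha-\delta$, where $\delta>0$ is so small that
\begin{equation}\label{small}
(2d^2+1)\delta<\min\{\varepsilon,\theta\},\qquad a+3\delta<1,\qquad(a+2\delta)(\alpha-1)+(d+3)\delta<\theta .
\end{equation}
Then $\beta$ and $\varepsilon$ are admissible, and $d(\beta-1)\geq5$. We proceed in steps, with the barriers $z=z_0N^{2\delta},z_0N^{\delta},z_0,z_0N^{-\delta},\ldots$ To each barrier, we assign
\[
(z_-,y,T)=\begin{cases}\big(zN^{-2\delta},\ zN^{d\delta},\ (Nz)^{\alpha-1}N^{(d+3)\delta}\big),&Nz\geq N^{d^2\delta},\\[1mm] \big(0,\ z(Nz)^2,\ (Nz)^2\big),&Nz<N^{d^2\delta},\end{cases}
\]
and we stop after the first step of the second kind. In all steps, $N^{\delta-1}\leq z\leq N^{-\delta}$, Eq.~\eqref{levels} holds, and $\eta y\leq zN^{-\delta}$. The number of steps is bounded, and the values of $T$ add up to less than $t$ by \eqref{small}.

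A step begins at a stopping time $\sigma$ with $\|\nu_\sigma\|\leq zN^{-\delta}$, at which we reset $p$ to $0$. It ends at the time $\sigma'$ at which $|M|>z$ or $\|\nu\|\leq z_-$ first occurs, and at $(\sigma+T)\wedge\hs$ at the latest. It is \emph{successful} if $\|\nu_{\sigma'}\|\leq z_-$, and then the next step begins. After a failure, we put $\sigma'=\sigma$ in all later steps. Since $\EE\|\nu_0\|\leq z_0\pi(W)\lesssim z_0$, the first step can begin at time $0$ with probability tending to $1$; otherwise, we declare failure at once. Success in the last step means extinction. So it suffices to show, for each step, that $|M_{\sigma'}|\geq z$ and $\sigma'=\sigma+T$ both have vanishing probability.

By \eqref{drifts} and Lemma~\ref{relative}, we have $\EE'M_{\sigma'}\lesssim zN^{-\delta}+\eta y$. Also, $M\geq-p|\xi(v)|$ and $\EE Y_{\sigma'}\lesssim\eta$. Thus $\EE'|M_{\sigma'}|\lesssim zN^{-\delta}$, which settles the first event. Lemma~\ref{activity} now gives
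\begin{equation}\label{budget}
\EE'\!\int\nu(\phi_{Nz}(v))\lesssim zN^{-\delta}.
\end{equation}
For the second event, we show that $\EE[\sigma'-\sigma]\lesssim TN^{-\delta}$. In the last step, this is immediate from \eqref{budget}, because $\nu\neq0$ implies $\nu(\phi_{Nz}(v))\gtrsim1/(N^2z)$.

In the other steps, let $F=\phi_{Nz}(f)$ with $f$ from Lemma~\ref{tail} for $Z=Nz$. Before $\sigma'$, we have $z_-<\|\nu\|\leq2p+\|\chi\|$, and so
\[
2\nu(F)=2p\,\omega(F)+2\chi(F)\geq(z_--\|\chi\|)\big(\pi(F)+\xi(F)\big)+2\chi(F).
\]
Furthermore, $\|\chi\|\leq z_-/2+C(y/z_-)H_y(\|\chi\|)$, and $\pi(F)\,y/z_-\leq1$ by \eqref{upper}. With Lemma~\ref{fourier}, this gives
\[
\tfrac12z_-\pi(F)\leq2\nu(F)-2\chi(F)-z_-\xi(F)+N^{o(1)}\big(H_y(\|\chi\|)+Y\|\chi\|\big).
\]
Apply $\EE'\!\int$ to both sides. The right-hand side becomes $\lesssim y$, by \eqref{budget}, $f\lesssim v$, and Lemmas~\ref{relative} and~\ref{fourier}. Since $\pi(F)\gtrsim(Nz)^{1-\alpha}$, we arrive at
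\[
\EE[\sigma'-\sigma]\lesssim(Nz)^{\alpha-1}y/z_-=TN^{-\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\textnormal{\ref{main}\,(i)}]
Let $\theta<\alpha-1$. By \eqref{duality} and Proposition~\ref{fate}, the quantity $N^{a-1}A_t$ tends to $\infty$ in probability if $a>\theta/(\alpha-1)$, and to $0$ if $a<\theta/(\alpha-1)$. This is the claim. The case $\theta\geq\alpha-1$ follows because $A_t\geq1$ is nonincreasing in $t$.
\end{proof}

\section{Coalescence probabilities and multiple mergers}\label{sec:coal}

Before time $N^{\alpha-1}$, coalescence in a small sample is a rare event. We capture it by means of a common marker.

\begin{proof}[Proof of Theorem~\textnormal{\ref{main}\,(ii)}]
If $\theta\geq\alpha-1$, part (i) shows that some family has size at least $N/A_t=N^{1-o(1)}$ with probability tending to $1$. So $\Phi_k(t)=N^{-o(1)}$.

Now let $\theta<\alpha-1$, and take $z_0=p_0=1/2$. Put $\bar M=M-1/2$, $U=\nu_t(1)-1/2$ and $\cE=tN^{1-\beta}\eta^{-2}$. For $y\leq\eta$ and $r\leq t$, Eqs.~\eqref{D2}, \eqref{D3} and \eqref{S1} give
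\[
\EE[H_y(\|\chi_r\|);r<\hs]\lesssim(Ny)^{1-\beta}.
\]
Together with \eqref{young} at level $\eta$ and \eqref{S2}, this yields
\begin{equation}\label{errors}
\EE\int_0^{t\wedge\hs}\big(Y^2+Y\|\chi\|\big)\dd r+\EE[1+Y_{\hs};\hs\leq t]\lesssim\cE .
\end{equation}
By \eqref{D4}, every stopping time $\sigma\leq t\wedge\hs$ therefore satisfies
\begin{equation}\label{Mupper}
\EE H_y(\bar M_\sigma)\lesssim t(Ny)^{1-\beta}+\cE .
\end{equation}
Finally, $\bar M_t-U=\chi_t(v)-\chi_t(1)$, and $|\bar M|\lesssim1+Y$ because $|\chi|\leq\omega$. Hence
\begin{equation}\label{compare}
\EE H_y(U)\lesssim\EE H_y(\bar M_{t\wedge\hs})+(Ny)^{1-\beta}+\cE,
\end{equation}
and the same holds with $U$ and $\bar M_{t\wedge\hs}$ interchanged.

\emph{Upper bound.} By \eqref{duality}, \eqref{Mupper} and \eqref{compare} with $y=\eta$,
\[
\Phi_k(t)\leq\Phi_2(t)\leq4\,\EE U^2\leq C\,\EE H_\eta(U)\lesssim tN^{1-\beta+2\varepsilon}.
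\]
Now let $\beta\uparrow\alpha$ and $\varepsilon\downarrow0$.

\emph{Lower bound for $k=2$.} Fix a small $a>0$ with $a<\theta$ and $\theta+3a<\alpha-1$. Put $\varepsilon=a(\alpha-1)/6$ and $\beta=\alpha-\varepsilon(\alpha-1)/2$, and set
\[
z=N^{-a},\qquad y=z/\eta\leq\eta,\qquad\Lambda=t(Nz)^{1-\alpha}.
\]
With these choices,
\begin{equation}\label{negligible}
\cE\leq\eta^2\Lambda,\qquad(Nz)^{1-\beta}\leq\eta^2\Lambda,\qquad t(Ny)^{1-\beta}\leq\eta^{(\alpha-1)/2}\Lambda .
\end{equation}
Let $\sigma$ be the minimum of $\hs$ and the first time at which $|\bar M|>z$, and let $\Gamma=\EE H_z(\bar M_{t\wedge\sigma})$. Then $\PP(\sigma\leq t)\lesssim\Gamma/z+\cE$. By \eqref{Mupper}, this is $\lesssim tN^{1-\beta}z^{-2}$ and tends to $0$.

Take $F=\phi_{Nz}(f)$ with $f$ from Lemma~\ref{tail}. Integrating \eqref{duhamel} over $r\in[0,t]$ and using Lemmas~\ref{decay} and~\ref{fourier}, we get
\[
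t\,\pi(F)\,\PP(\sigma>t)\lesssim\EE\int_0^{t\wedge\sigma}\omega_r(F)\dd r+\cE+\EE[Y_\sigma;\sigma\leq t].
\]
The first term on the right is $\lesssim\Gamma+\cE$ by Lemma~\ref{activity}. By \eqref{S1}, the last one is at most
\[
y\,\PP(\sigma\leq t)+\EE H_y(Y_{t\wedge\sigma})\lesssim\Gamma/\eta+\cE+t(Ny)^{1-\beta}.
\]
The left-hand side is $\gtrsim\Lambda$, so \eqref{negligible} implies $\Gamma\gtrsim\eta\Lambda$. The first inequality in \eqref{D4} and Eq.~\eqref{errors} give $\EE H_z(\bar M_{t\wedge\hs})\geq\Gamma-N^{o(1)}\cE$. By the converse of \eqref{compare} and by \eqref{negligible}, it follows that $\EE H_z(U)\gtrsim\eta\Lambda=\eta^{-5}tN^{1-\alpha}$. In particular, for large $N$,
\begin{equation}\label{lower}
\EE H_z(U)\geq tN^{1-\alpha}.
\end{equation}
Since $U^2\geq zH_z(U)$ and $ztN^{1-\alpha}\gg1/N$, Eq.~\eqref{duality} gives $\Phi_2(t)\geq tN^{1-\alpha-a}$. Now let $a\downarrow0$.

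\emph{Lower bound for $k\geq3$.} Here $\alpha<2$, and we put $z'=z^{2/(2-\alpha)}\leq z^2$. On $\{|U|\leq z'\}$, we have $H_z(U)\leq C(z'/z)H_{z'}(U)$. By \eqref{Mupper} and \eqref{compare}, this event contributes
\[
\lesssim\frac{z'}z\big(t(Nz')^{1-\beta}+\cE\big)\leq2z\,\cE\leq\eta\,tN^{1-\alpha}
\]
to the expectation in \eqref{lower}. As $H_z(U)\leq1/2$, we conclude that $\PP(|U|>z')\geq tN^{1-\alpha}$ for large $N$. Given the families, $U$ is a weighted sum of independent signs. If no family has frequency above $z'^3$, Hoeffding's inequality bounds the conditional probability of $|U|>z'$ by $2\exp(-2/z')$, which is smaller than any power of $N$. So some family has frequency above $z'^3$ with probability at least $tN^{1-\alpha}/2$. For small $a$, we have $Nz'^3\to\infty$, and therefore
\[
\Phi_k(t)\geq\tfrac12\,(z'^3/2)^k\,tN^{1-\alpha}.
\]
Letting $a\downarrow0$ completes the proof.
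\end{proof}

\end{document}
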